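\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\qr}{\mathbf{Q}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\mo}{\mathbf{m}}
\newcommand{\Sp}{\mathcal{S}_p}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Yamada-Watanabe theorem for coupled systems]{A Yamada-Watanabe theorem for coupled systems\\ and its applications to matrix diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

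\begin{abstract}
Pathwise uniqueness is proved for systems of SDEs in which the H\"older coefficients act on all coordinates and the direction of the noise depends on the state. This gives a Yamada-Watanabe theorem for matrix SDEs themselves, where only a spectral one was known. It also settles Swart's equation on the ball for every drift. The $p\times p$ Wishart equation is shown to have a unique strong solution if $\alpha\ge p-1$ and the initial rank is at least $p-1$, and from every initial value if $\alpha\ge p$. For $p\ge3$, $\alpha=p-1$ and initial value zero, it has no strong solution.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to remove the triangular structure from the multidimensional Yamada-Watanabe theorem of Graczyk and Ma{\l}ecki \cite{GM}. In their theorem each H\"older coefficient $\sigma_i(Y_i)$ multiplies a fixed Brownian motion and enters only the equation for $Y_i$, and $Y$ does not feel the remaining coordinates. In Theorem \ref{thm:main} of Section \ref{sec:yw}, all coordinates are coupled and $\sigma_i(Y_i)$ may enter every equation. If $\sigma_i^2$ is locally Lipschitz, the size and direction of the noise driving $Y_i$ may depend on the whole state.

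Section \ref{sec:matrix} deals with the equation
\begin{equation}\label{eq:matrix}
dX_t=g(X_t)\,dB_t\,h(X_t)+h(X_t)\,dB_t^T g(X_t)+b(X_t)\,dt
\end{equation}
on the space $\Sp$ of symmetric $p\times p$ matrices. In \cite{GM}, pathwise uniqueness was obtained for the associated system of eigenvalues and eigenvectors. The Brownian motions driving that system are built from the solution, so the question for \eqref{eq:matrix} itself was left open \cite[Remark 5]{GM}. The later theory \cite{GM14,GM19,Ma} was developed for particle systems. Theorem \ref{thm:matrix} and Corollary \ref{cor:global} answer the question affirmatively for continuous $g$ and $h$.

Section \ref{sec:appl} contains two groups of applications.

(i) \emph{Square-root diffusions.} For $dX=\sqrt{2(1-|X|^2)}\,dB-cX\,dt$ on the unit ball, pathwise uniqueness was proved by Swart \cite{Sw} for $c\ge1$ and by DeBlassie \cite{DeB} for $c>2(\sqrt2-1)$; see also Larsson and Pulido \cite{LP}. The remaining positive values of $c$ form the first open problem of \cite{DeB}. We obtain all of them, on general domains. We also treat the equations on the orthant whose uniqueness in law was studied in \cite{ABBP,DP}, and equations on the simplex. There we dispense with the lower bounds on the ratio of drift to noise required by Xiong and Xu \cite{XX} and by Guasoni and Mayerhofer \cite{GuM}.

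(ii) \emph{Wishart and Jacobi matrix processes.} Strong solutions of the Wishart equation are known up to the first visit to a singular matrix, hence for all times when $\alpha\ge p+1$ and the initial value is positive definite (Bru \cite{Bru}, Mayerhofer, Pfaffel and Stelzer \cite{MPS}). It was conjectured in \cite[Remark 8]{GM} that $\alpha\ge p-1$ suffices. Theorem \ref{thm:wishart} proves this when the initial rank is at least $p-1$, which covers the standing assumption of distinct eigenvalues in \cite{GM}. For $\alpha\ge p$ it covers all initial values. Theorem \ref{thm:nostrong} shows that without a restriction on the initial value the conjecture is false.

\section{A Yamada-Watanabe theorem for coupled systems}\label{sec:yw}

A function $\sigma:\R\to\R$ satisfies the Yamada-Watanabe condition \cite{YW} if
\begin{equation}\label{eq:yw}
|\sigma(u)-\sigma(v)|^2\le\rho(|u-v|)\quad(u\ne v),\qquad \int_{0^+}\frac{du}{\rho(u)}=\infty,
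\end{equation}
for some Borel function $\rho:(0,\infty)\to(0,\infty)$. Our starting point is the following result.

\begin{theorem}[{\cite[Theorem 2]{GM}}]\label{thm:GM}
Let the $\sigma_i$ be bounded and satisfy \eqref{eq:yw}, and let $b_i,c,f$ be bounded and Lipschitz. Then the system
$$
dY_i=\sigma_i(Y_i)\,dB_i+b_i(Y)\,dt,\qquad dZ=c(Y,Z)\,dB'+f(Y,Z)\,dt,
$$
driven by independent Brownian motions $B_i,B'$, has the pathwise uniqueness property.
\end{theorem}

Let $E\subset\R^k\times\R^n$ be a Borel set, with points $x=(y,z)$, and let $\sigma_1,\dots,\sigma_k:\R\to\R$ be continuous. Put
$$
d_\sigma(x,x')=|x-x'|+\sum_{i=1}^k|\sigma_i(y_i)-\sigma_i(y_i')|.
$$
We call a function on $E$ \emph{$\sigma$-Lipschitz} if it is locally Lipschitz for $d_\sigma$. Such functions are continuous. They form an algebra containing the $\sigma_i(y_i)$ and all locally Lipschitz functions. For a Brownian motion $B$ of any finite dimension, we consider $E$-valued solutions $X=(Y,Z)$ of
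\begin{equation}\label{eq:system}
\begin{aligned}
dY_i&=\sigma_i(Y_i)\,e_i(X)\cdot dB+b_i(X)\,dt,\qquad i=1,\dots,k,\\
dZ&=c(X)\,dB+f(X)\,dt.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:main}
Let $e_i,b_i,c,f$ be $\sigma$-Lipschitz. Suppose that for every $i$ and every $x=(y,z)\in E$ at least one of the following holds:
\begin{itemize}
\item[(A)] $\sigma_i$ satisfies \eqref{eq:yw}, and the function $e_i$ is a non-zero constant;
\item[(B)] $\sigma_i^2$ is locally Lipschitz, and $\sigma_i(y_i)$ and $e_i(x)$ do not both vanish;
\item[(C)] $\sigma_i(u)=\sqrt{|u|}$, the $i$-th coordinate is non-negative on $E$, and $b_i(x)>|e_i(x)|^2/4$.
\end{itemize}
Then pathwise uniqueness holds for \eqref{eq:system}. More precisely, two solutions with the same Brownian motion and the same initial value, defined up to a bounded stopping time $T$, coincide on $[0,T]$.
\end{theorem}

\begin{remark}
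Theorem \ref{thm:GM} is a special case of (A). Indeed, \eqref{eq:yw} forces continuity: each set $\{\rho<\eps\}$ has positive measure, so its difference set contains a neighbourhood of $0$. In (A) and (B) nothing is assumed about the sign or size of the drift. The equation $dY=\sqrt Y\,dt$ shows that the non-vanishing condition in (B) cannot be omitted.
\end{remark}

As in the stochastic Gronwall lemma \cite{Sch}, we work with moments of order less than one. Write $\mo(F)=\ex|F|^{1/2}$; this functional is subadditive. We use the Burkholder-Davis-Gundy (BDG) inequalities with exponent $1/2$. We also use Lenglart's inequality \cite[IV.4.7]{RY}: if $0\le V\le M+H$, where all three processes are continuous and adapted, $M$ is a local martingale with $M_0=0$ and $H$ is non-decreasing, then
\begin{equation}\label{eq:lenglart}
\ex\sup_{t\le\tau}V_t^q\le\frac{2-q}{1-q}\,\ex H_\tau^q,\qquad 0<q<1,
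\end{equation}
for every stopping time $\tau$. The first lemma is a variant of the regularized distance \cite[Chapter VI]{St}.

\begin{lemma}\label{lem:weight}
Let $a:\R\to(0,\infty)$ be $K$-Lipschitz. There is $\phi\in C^2(\R)$ such that $a/C\le\phi\le Ca$, $|\phi'|\le C$ and $a|\phi''|\le C$, where $C$ depends only on $K$.
\end{lemma}

\begin{proof}
Take a smooth $\psi$ with $\mathbf 1_{[-1/4,1/4]}\le\psi\le\mathbf 1_{[-1/2,1/2]}$ and set
$$
\phi(u)=\int_\R\psi\bigl(K(u-v)/a(v)\bigr)\,dv.
$$
On the support of the integrand $|a(u)-a(v)|\le a(v)/2$, so $\frac23a(u)\le a(v)\le2a(u)$ and $|u-v|\le a(u)/K$. The integrand equals $1$ when $|u-v|\le a(u)/(8K)$. These facts and differentiation under the integral give all the bounds.
\end{proof}

The next lemma is the main step. When $e_i$ depends on the state, the usual argument that $Y_i-\tilde Y_i$ has no local time at zero breaks down. We smooth the absolute value on a random scale, proportional both to $\sigma_i^2(Y_i)$ and to the discrepancy accumulated so far.

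\begin{lemma}\label{lem:key}
Let $\sigma$ be continuous with $\sigma^2$ $K$-Lipschitz, let $0<\delta<1$, and let $\tau\le\delta^2$ be a stopping time. Suppose that $Y_0=\tilde Y_0$ and that, on $[0,\tau]$,
$$
dY=\sigma(Y)\,e\cdot dB+b\,dt,\qquad d\tilde Y=\sigma(\tilde Y)\,\tilde e\cdot dB+\tilde b\,dt,
$$
$$
|\sigma(Y)|\le\delta,\qquad |e|,|\tilde e|,|b|\le K,\qquad |e-\tilde e|,|b-\tilde b|\le Kr,
$$
where $e,\tilde e,b,\tilde b,r$ are bounded progressively measurable processes. Put $R_t=(\int_0^tr^2ds)^{1/2}$. Then
$$
\mo\Bigl(\sup_{t\le\tau}|Y_t-\tilde Y_t|\Bigr)\le C\sqrt\delta\;\mo(R_\tau),
$$
where $C$ depends only on $K$.
\end{lemma}

\begin{proof}
Let $\xi=Y-\tilde Y$ and $\zeta=\sigma(Y)-\sigma(\tilde Y)$. We have
\begin{equation}\label{eq:root}
|\zeta|\,\bigl(|\sigma(Y)|+|\sigma(\tilde Y)|\bigr)\le2K|\xi|.
\end{equation}
This is clear if the two values of $\sigma$ have the same sign. Otherwise $\sigma$ vanishes between $Y$ and $\tilde Y$, so $\sigma^2(Y)+\sigma^2(\tilde Y)\le K|\xi|$, and \eqref{eq:root} follows again.

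Fix $\gamma>0$ and $0<\kappa\le\delta^2$, and let $\phi$ be given by Lemma \ref{lem:weight} for $a=\sigma^2+\kappa$. By \eqref{eq:root}, $\phi(Y)\zeta^2\le C(\xi^2+\kappa|\xi|)$. Define
$$
A_t=\delta^{-1}(\gamma^2+R_t^2)^{1/2},\qquad w=A\,\phi(Y),\qquad V=(\xi^2+w^2)^{1/2}>0.
$$
The diffusion vectors of $\xi$ and $w$ are
$$
u=\zeta\tilde e+\sigma(Y)(e-\tilde e),\qquad v=A\phi'(Y)\sigma(Y)e,
$$
and the drift of $\phi(Y)$ is bounded by $C$. It\^o's formula therefore gives, with a local martingale $M$,
$$
dV\le dM+C(r+A)\,dt+\phi(Y)\,dA+\frac{|wu-\xi v|^2}{2V^3}\,dt.
$$
Since $\sigma^2(Y)\le C\phi(Y)=Cw/A$, we have
$$
|wu-\xi v|^2\le C\bigl(Aw\xi^2+A\kappa w|\xi|+w^3r^2/A\bigr).
$$
Also $\phi(Y)\le C\delta^2$. Hence, with $\chi_\kappa=A\kappa w|\xi|/V^3$,
$$
V_t\le M_t+C\delta^2A_t+C\int_0^t\Bigl(r+A+\frac{r^2}{A}+\chi_\kappa\Bigr)ds.
$$
Each of $\delta^2A_\tau$, $\int_0^\tau r\,ds$, $\int_0^\tau A\,ds$ and $\int_0^\tau r^2A^{-1}ds$ is at most $2\delta(\gamma+R_\tau)$. As $|\xi|\le V$, inequality \eqref{eq:lenglart} yields
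$$
\mo\Bigl(\sup_{t\le\tau}|\xi_t|\Bigr)\le C\sqrt\delta\;\mo(\gamma+R_\tau)+C\,\mo\Bigl(\int_0^\tau\chi_\kappa\,ds\Bigr).
$$
Now $\chi_\kappa\le C$, because $A\kappa\le Cw$. Moreover $\chi_\kappa=0$ if $\xi=0$, and $\chi_\kappa\le A\kappa/|\xi|$ otherwise. We let $\kappa\to0$ by dominated convergence, and then $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to find, for each $x^0\in E$, a neighbourhood $U$ such that two solutions with a common random initial value in $U$, and with $T>0$, agree on an interval of positive length. Indeed, let $\theta$ be the time at which two solutions separate. Countably many sets $U$ cover $E$. So if $\pr(\theta<T)>0$, one of the events $\{\theta<T,\ X_\theta\in U\}$ has positive probability. Conditioning on it and restarting at $\theta$ gives a contradiction.

Fix $x^0=(y^0,z^0)$ and choose for each $i$ a condition that holds at $x^0$. There are a bounded neighbourhood $U_0$ of $x^0$ in $E$ and a constant $K$ such that, on $U_0$, all coefficients are bounded by $K$ and $K$-Lipschitz for $d_\sigma$, and each $i$ falls under one of these cases:
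\begin{itemize}
\item[(1)] (B) holds, $\sigma_i(y_i^0)\ne0$, and $\sigma_i(y_i)$ is $K$-Lipschitz in $y_i$;
\item[(2)] (B) holds, $\sigma_i(y_i^0)=0$, and $|e_i|\ge1/K$;
\item[(3)] (A) holds and $|e_i|\ge1/K$;
\item[(4)] (C) holds and $a_i:=b_i-|e_i|^2/4\ge1/K$.
\end{itemize}
In case (2) we may assume that $\sigma_i^2$ is $K$-Lipschitz on $\R$, by extending $\sigma_i$ by constants outside a compact interval. For $0<\delta<1$, let $U$ be the intersection of $E$ with an open ball centred at $x^0$. We take it so small that its closure in $E$ lies in $U_0$ and that $|\sigma_i(y_i)|\le\delta$ on $U$ for all $i$ in case (2). The constants $C$ below do not depend on $\delta$.

Let $X,\tilde X$ be solutions with $X_0=\tilde X_0\in U$. Let $\tau>0$ be the minimum of $T$, $\delta^2$ and the two exit times from $U$. Put
$$
r=d_\sigma(X,\tilde X),\quad \zeta_i=\sigma_i(Y_i)-\sigma_i(\tilde Y_i),\quad
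R=\Bigl(\int_0^\tau r^2dt\Bigr)^{1/2},\quad R^{(i)}=\Bigl(\int_0^\tau\zeta_i^2dt\Bigr)^{1/2}.
$$
Suprema are taken over $[0,\tau]$. By BDG,
\begin{equation}\label{eq:crude}
\mo(\sup|X-\tilde X|)\le C\,\mo(R).
\end{equation}
We claim that for every $i$
\begin{equation}\label{eq:gain}
\mo(R^{(i)})\le C\sqrt\delta\;\mo(R).
\end{equation}

In case (1), $R^{(i)}\le K\delta\sup|X-\tilde X|$ and \eqref{eq:crude} applies.

In cases (2) and (3), the process $\xi=Y_i-\tilde Y_i$ satisfies $\mo(\sup|\xi|)\le C\sqrt\delta\,\mo(R)$. In case (2) this is Lemma \ref{lem:key}. In case (3) we use Le Gall's argument \cite{LG}, as in \cite{GM}. The integral $\int_0^\tau\mathbf 1_{\{\xi>0\}}\rho(\xi)^{-1}d\langle\xi\rangle$ is finite, so $\xi$ has no local time at $0$ \cite[IX.3.3]{RY}. Tanaka's formula gives $|\xi_t|\le M_t+K\int_0^tr\,ds$, and \eqref{eq:lenglart} applies because $\int_0^\tau r\,ds\le\delta R$.

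In both cases the finite variation part of $\xi$ is bounded by $K\delta R$. The lower BDG inequality then gives $\mo(\langle\xi\rangle_\tau^{1/2})\le C\sqrt\delta\,\mo(R)$. The diffusion vector $u$ of $\xi$ satisfies $|u-\zeta_ie_i(\tilde X)|\le K\delta r$, so $|\zeta_i|\le K|u|+K^2\delta r$. This proves \eqref{eq:gain}.

In case (4) we compare square roots, following Swart \cite{Sw}. The drift of $\sqrt{Y_i+\kappa}$ is at least $(2K\sqrt{Y_i+\kappa})^{-1}$. Taking expectations and letting $\kappa\downarrow0$, we get $\ex\int_0^\tau Y_i^{-1/2}dt<\infty$. By dominated convergence,
$$
d\sqrt{Y_i}=\tfrac12e_i(X)\cdot dB+\frac{a_i(X)}{2\sqrt{Y_i}}\,dt,
$$
and likewise for $\tilde Y_i$. For positive numbers, $(s-\tilde s)(a/s-\tilde a/\tilde s)\le(\sqrt a-\sqrt{\tilde a})^2$. As $a_i\ge1/K$, It\^o's formula gives $\zeta_i^2(t)\le M_t+C\int_0^tr^2ds$. By \eqref{eq:lenglart} with $q=1/4$, $\mo(\sup|\zeta_i|)\le C\,\mo(R)$. Since $R^{(i)}\le\delta\sup|\zeta_i|$, we have \eqref{eq:gain} again.

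Finally, $R\le\delta\sup|X-\tilde X|+\sum_iR^{(i)}$. Thus \eqref{eq:crude} and \eqref{eq:gain} give $\mo(R)\le C\sqrt\delta\,\mo(R)$. The variable $R$ is bounded, so $R=0$ a.s. if $\delta$ is small enough. Then $X=\tilde X$ on $[0,\tau]$.
\end{proof}

\section{Matrix stochastic differential equations}\label{sec:matrix}

\subsection{Eigenvalues and eigenvectors}
From now on $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the Frobenius product and norm. In matrix equations $B$ is a $p\times p$ Brownian matrix, and real functions act on $\Sp$ through the spectrum. If $x,x'$ have eigenvalues $\la_i,\la_k'$ and orthonormal eigenvectors $v_i,v_k'$, then
$$
\|f(x)-f(x')\|^2=\sum_{i,k}\bigl(f(\la_i)-f(\la_k')\bigr)^2(v_i\cdot v_k')^2.
$$
So a locally Lipschitz function on $\R$ is locally Lipschitz on $\Sp$.

We recall two results of \cite{GM}, which go back to Bru \cite{Bru89} in the Wishart case. Let $X=H\Lambda H^T$ solve \eqref{eq:matrix}. Put $G(u,v)=g^2(u)h^2(v)+g^2(v)h^2(u)$ and $\beta=\int H^TdB\,H$, which is again a Brownian matrix. By \cite[Theorem 3]{GM} and its proof, as long as the eigenvalues are distinct,
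\begin{gather}
d\la_i=2g(\la_i)h(\la_i)\,d\beta_{ii}+\Bigl(b(\la_i)+\sum_{j\ne i}\frac{G(\la_i,\la_j)}{\la_i-\la_j}\Bigr)dt,\label{eq:eigenvalues}\\
dH=H\circ dA,\qquad A_{ii}=0,\qquad dA_{ij}=\frac{g(\la_i)h(\la_j)\,d\beta_{ij}+h(\la_i)g(\la_j)\,d\beta_{ji}}{\la_j-\la_i},\label{eq:eigenvectors}
\end{gather}
where $\circ$ is the Stratonovich product. By \cite[Theorem 5]{GM}, initially distinct eigenvalues stay distinct forever if $b,g^2,h^2$ are Lipschitz and $g^2h^2$ is convex or $\mathcal C^{1,1}$.

\subsection{Matrix Yamada-Watanabe theorem}

\begin{theorem}\label{thm:matrix}
Let $g,h$ be continuous without a common zero, and let $g^2,h^2,b$ be locally Lipschitz. Let $\mathcal O\subset\Sp$ be the open set of matrices with no multiple eigenvalue in $\{gh=0\}$. Then two solutions of \eqref{eq:matrix} with the same Brownian matrix and the same initial value coincide until they leave $\mathcal O$.
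\end{theorem}

\begin{proof}
By the first paragraph of the proof of Theorem \ref{thm:main}, it suffices to work in a small closed ball $U$ around a point $x^0\in\mathcal O$. Suppose that $k\ge0$ eigenvalues of $x^0$ are zeros of $gh$. They are simple, so they extend to smooth eigenvalue functions $\la_1(x),\dots,\la_k(x)$ near $U$, with smooth rank-one spectral projections $P_i(x)$. Near the other eigenvalues of $x^0$, the functions $g$ and $h$ do not vanish, so they are Lipschitz there. Hence on $U$
$$
g(x)=g_0(x)+\sum_{i\le k}g(\la_i(x))P_i(x),\qquad h(x)=h_0(x)+\sum_{i\le k}h(\la_i(x))P_i(x),
$$
for some Lipschitz functions $g_0,h_0:\R\to\R$.

Take $\sigma_i=gh$ and $E=\{(\la_1(x),\dots,\la_k(x),x):x\in U\}$. At $\la_i(x^0)$ only one of $g,h$ vanishes, say $g$. Near that point $h$ and $1/h$ are Lipschitz and $g=\sigma_i/h$. It follows that the matrices $g(x)$ and $h(x)$ are $\sigma$-Lipschitz on $E$, and so are the coefficients of the equation for $Z=X$. For $Y_i=\la_i(X)$, It\^o's formula gives
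$$
dY_i=\sigma_i(Y_i)\,\langle2P_i(X),dB\rangle+b_i(X)\,dt.
$$
Here $b_i(x)$ is a polynomial in the entries of $g(x),h(x),b(x)$ and in the first two derivatives of $\la_i$, so it is $\sigma$-Lipschitz. Since $e_i=2P_i$ never vanishes, condition (B) holds and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
The spectral theorem \cite[Theorem 6]{GM} assumes that $G$ is locally Lipschitz and positive off the diagonal. Then $g,h$ have no common zero, and $g^2,h^2$ are locally Lipschitz, being linear combinations of functions $G(\cdot,v)$. So for continuous $g,h$, Theorem \ref{thm:matrix} needs no further hypothesis, and it allows collisions outside $\{gh=0\}$. Continuity is automatic if $g,h\ge0$. Tanaka's equation ($p=1$, $g=\operatorname{sgn}$, $h=1$) shows that it cannot be dropped from Theorem \ref{thm:matrix}.
\end{remark}

\begin{corollary}\label{cor:global}
Let $g,h$ be continuous without a common zero, let $b,g^2,h^2$ be Lipschitz, and let $g^2h^2$ be convex or $\mathcal C^{1,1}$. If $X_0$ has distinct eigenvalues, the matrix equation \eqref{eq:matrix} has a pathwise unique strong solution on $[0,\infty)$.
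\end{corollary}

\begin{proof}
The coefficients are continuous and of linear growth, so a global weak solution exists. No solution has collisions, so every solution stays in $\mathcal O$. Theorem \ref{thm:matrix} gives pathwise uniqueness, and strong existence follows by \cite{YW}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Square-root diffusions}

\begin{corollary}\label{cor:sqrt}
Let the functions $A,b,b_i,e_i$ and $\gamma_i>0$ be locally Lipschitz. Pathwise uniqueness holds for each of the following equations.
\begin{itemize}
\item[(i)] $dX=\sqrt{\varphi(X)}\,A(X)\,dB+b(X)\,dt$ on $\{\varphi\ge0\}\subset\R^n$, where $\varphi$ has locally Lipschitz second derivatives and $A^T\nabla\varphi\ne0$ on $\{\varphi=0\}$.
\item[(ii)] $dX_i=\sqrt{X_i}\,e_i(X)\cdot dB+b_i(X)\,dt$ on $[0,\infty)^n$, where $e_i\ne0$ on $\{x_i=0\}$.
\item[(iii)] $dX_i=\sqrt{\gamma_i(X)X_iX_{i+1}}\,dB_i+b_i(X)\,dt$, with indices modulo $n$, on the set of $x\in[0,\infty)^n$ such that $x_i+x_{i+1}>0$ for all $i$. The same holds on all of $[0,\infty)^n$ if each $b_i$ is positive on $\{x_i=x_{i+1}=0\}$.
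\item[(iv)] $dX_i=\sum_{j\ne i}\sqrt{a_{ij}X_iX_j}\,dW_{ij}+\sum_jq_{ij}X_j\,dt$ on the unit simplex, where $W$ is an antisymmetric Brownian matrix, $\sum_iq_{ij}=0$, and for $i\ne j$ we have $a_{ij}=a_{ji}\ge0$, $q_{ij}\ge0$ and $a_{ij}+q_{ij}>0$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $\sigma_i(u)=\sqrt{|u|}$. In (i), let $Y=\varphi(X)$ and $Z=X$. Then $e_1=A^T\nabla\varphi$ and (B) holds. In the other cases let $Y=X$. The coefficients are $\sigma$-Lipschitz, and (B) holds unless $x_i=0$ and $e_i(x)=0$. At any such point of the state space the hypotheses give $b_i(x)>0$, so (C) holds.
\end{proof}

Part (i) contains Swart's equation for all $c\ge0$, and answers the first two questions in \cite[Section 5]{DeB}. Part (ii) contains the equations of \cite{ABBP} with locally Lipschitz coefficients. For (iii), the theorem of \cite{XX} requires, among other things, that $b_i\ge\gamma_ix_{i+1}/4$ on $\{x_i=0\}$; the affine case with $n=2$ and some absorbing cases were known without this bound, see the references there. Equation (iv) is treated in \cite{GuM} for $n=2$, for $q=0$, and for interior initial values when $q_{ij}\ge a_{ij}/2$.

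\subsection{Wishart stochastic differential equations}
Let $p\ge2$ and $\alpha\ge p-1$. We consider positive semidefinite solutions of
\begin{equation}\label{eq:wishart}
dX_t=\sqrt{X_t}\,dB_t+dB_t^T\sqrt{X_t}+\alpha I\,dt,\qquad X_0=x_0.
\end{equation}
For every positive semidefinite $x_0$ there is a weak solution, unique in law \cite{Bru,CFMT,GMM}. If $\alpha=p-1$ and $\rank x_0\le p-1$, it has the law of $N^TN$, where $N$ is a $(p-1)\times p$ Brownian matrix with $N_0^TN_0=x_0$.

\begin{theorem}\label{thm:wishart}
Equation \eqref{eq:wishart} has a pathwise unique strong solution on $[0,\infty)$ in each of the following cases:
\begin{itemize}
\item[(a)] $\alpha\ge p-1$ and $\rank x_0\ge p-1$. In this case $\rank X_t\ge p-1$ for all $t$.
\item[(b)] $\alpha\ge p$ and $x_0$ is arbitrary. In this case $\|X_t^{1/2}-\tilde X_t^{1/2}\|^2$ is a supermartingale for any two solutions with the same $B$ and any deterministic initial values.
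\end{itemize}
\end{theorem}

\begin{proof}[Proof of \textup{(a)}]
Near a matrix of rank $p-k$, with $k\ge2$, the sum $\Sigma$ of the $k$ smallest eigenvalues is a smooth function. By \eqref{eq:eigenvalues}, extended by continuity to multiple eigenvalues, $d\langle\Sigma\rangle=4\Sigma\,dt$ and the drift of $\Sigma$ is
\begin{equation}\label{eq:block}
k\alpha+\sum_{i\le k<j}\frac{\la_i+\la_j}{\la_i-\la_j}=k(\alpha-p+k)+O(\Sigma).
\end{equation}
Since $k(\alpha-p+k)\ge2$, the drift of $\log\Sigma$ is bounded below there. A continuous local martingale cannot tend to $-\infty$, so $\Sigma$ cannot reach $0$ in finite time (McKean's argument). Thus the rank never drops below $p-1$. Now apply Theorem \ref{thm:matrix} with $g(u)=\sqrt{|u|}$ and $h=1$, and then \cite{YW}.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
We first find the equation of $S=\sqrt X$, whose eigenvalues we denote by $s_i$. Let $S^\eps=(X+\eps I)^{1/2}$ and $c_i=(s_i^2+\eps)^{1/2}$. Write the identity $dX=S^\eps dS^\eps+dS^\eps S^\eps+dS^\eps dS^\eps$ in an eigenbasis of $X$. It shows that the martingale part of $dS^\eps$ has entries $(s_i\,dB_{ij}+s_j\,dB_{ji})/(c_i+c_j)$, and that the drift is diagonal with entries
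$$
\frac1{2c_i}\Bigl(\alpha-\frac{s_i^2}{c_i^2}-\sum_{j\ne i}\frac{s_i^2+s_j^2}{(c_i+c_j)^2}\Bigr)\ge\frac{\eps}{2c_i^3}.
$$
The trace of the drift is at least $1/(2\sqrt\eps)$ when $X$ is singular, while $\ex\tr S^\eps_t$ stays bounded as $\eps\to0$. So $X_t$ is invertible for almost all $t$. Letting $\eps\to0$, we get
$$
dS=F_S(dB)+\mu(S)\,dt+dL,
$$
where $L$ is continuous, has positive semidefinite increments, and grows only when $S$ is singular. For invertible $S$, in an eigenbasis,
$$
F_S(M)_{ij}=\frac{s_iM_{ij}+s_jM_{ji}}{s_i+s_j},\qquad
\mu(S)=\operatorname{diag}\Bigl(\frac{\alpha-p-\frac12}{2s_i}+\sum_{j=1}^p\frac{s_j}{(s_i+s_j)^2}\Bigr).
$$
Both are smooth on the open cone, because the square root is. The finite variation part of $\tr S^2=\tr X$ is absolutely continuous, so $\langle S,dL\rangle=0$. For two solutions we therefore have $\langle S-\tilde S,dL-d\tilde L\rangle\le0$. It remains to prove that, for positive definite $S$ and $\tilde S$,
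\begin{equation}\label{eq:monotone}
\mathcal D(S,\tilde S):=2\langle S-\tilde S,\mu(S)-\mu(\tilde S)\rangle+\|F_S-F_{\tilde S}\|_{HS}^2\le0,
\end{equation}
where $\|\cdot\|_{HS}$ is the Hilbert-Schmidt norm of operators on matrices. Then $\|S-\tilde S\|^2$ is a non-negative local supermartingale, and all the assertions follow.

Let $v_i,\tilde v_k$ be the eigenvectors, $\pi_{ik}=(v_i\cdot\tilde v_k)^2$ and $\kappa_{ij}=(s_i-s_j)/(s_i+s_j)$. Let $K$ be the self-adjoint operator on matrices with eigenvectors $v_iv_j^T$ and eigenvalues $\kappa_{ij}$. Then $F_S(M)=\frac12(M+M^T)+\frac12K(M-M^T)$. The operator $K-\tilde K$ is self-adjoint and exchanges symmetric and antisymmetric matrices. Hence
$$
\|F_S-F_{\tilde S}\|_{HS}^2=\tfrac12\|K-\tilde K\|_{HS}^2=\tfrac12\sum_{i,j,k,l}\pi_{ik}\pi_{jl}(\kappa_{ij}-\tilde\kappa_{kl})^2.
$$
Also $\langle S-\tilde S,\mu(S)-\mu(\tilde S)\rangle=\sum\pi_{ik}(s_i-\tilde s_k)(\mu_i-\tilde\mu_k)$, and $\pi$ is doubly stochastic. With $m=s_i+s_j$ and $\tilde m=\tilde s_k+\tilde s_l$, we have
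$$
4s_is_j=m^2(1-\kappa_{ij}^2),\qquad 2(s_i\tilde s_l+s_j\tilde s_k)=m\tilde m(1-\kappa_{ij}\tilde\kappa_{kl}).
$$
Symmetrizing in $(i,k)\leftrightarrow(j,l)$ and using these identities gives
$$
\mathcal D=-\bigl(\alpha-p-\tfrac12\bigr)J-\sum_{i,j,k,l}\pi_{ik}\pi_{jl}(1-\kappa_{ij}\tilde\kappa_{kl})\frac{(m-\tilde m)^2}{2m\tilde m},\qquad
J=\sum_{i,k}\pi_{ik}\frac{(s_i-\tilde s_k)^2}{s_i\tilde s_k}.
$$
Every term of the quadruple sum is non-negative.

Suppose that $S$ has distinct eigenvalues and $\tilde S=S+\eps V$. Then $\tilde s_i=s_i+O(\eps)$ and $\pi_{ik}=\delta_{ik}+O(\eps^2)$. The term with all indices equal to $i$ is half of the $(i,i)$ term of $J$, up to $O(\eps^3)$. For $i\ne k$, consider the four terms in which one of the two pairs is $(i,k)$ and the other is $(i,i)$ or $(k,k)$. Up to $O(\eps^3)$, they add up to
$$
2\pi_{ik}\frac{(s_i-s_k)^2}{4(s_i+s_k)}\Bigl(\frac1{s_i}+\frac1{s_k}\Bigr)=\pi_{ik}\frac{(s_i-s_k)^2}{2s_is_k}.
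$$
Thus $\mathcal D(S,S+\eps V)\le-(\alpha-p)J+O(\eps^3)\le O(\eps^3)$, which gives
$$
2\langle V,\partial_V\mu(S)\rangle+\|\partial_VF_S\|_{HS}^2\le0.
$$
By continuity this holds for all positive definite $S$. Integrating along the segment from $S$ to $\tilde S$ and using Jensen's inequality, we obtain \eqref{eq:monotone}.
\end{proof}

\subsection{A Wishart equation without strong solutions}

\begin{theorem}\label{thm:nostrong}
Let $p\ge3$, $\alpha=p-1$ and $x_0=0$. Then pathwise uniqueness fails for \eqref{eq:wishart}, and there is no strong solution.
\end{theorem}

The proof combines scaling with the instability of the linearized flow. Luo and Zhao \cite{LZ} use a related mechanism for equations with additive noise and critical drift.

Let $\cM$ be the manifold of positive semidefinite matrices of rank $p-1$. By Theorem \ref{thm:wishart}(a) and the representation $N^TN$, the solution $X^x$ starting from $x\in\cM$ is strong and stays in $\cM$. The square root is smooth on $\cM$, so these solutions form a smooth local stochastic flow \cite[Sections 4.7, 4.8]{Ku}. A dot will denote the derivative in $x$ along a fixed non-zero tangent vector. Put $\Delta=\dot X$, and $D=\dot S$ for $S=\sqrt X$. Then $\Delta$ never vanishes, and
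\begin{equation}\label{eq:Delta}
d\Delta=D\,dB+dB^TD.
\end{equation}

\begin{proposition}\label{prop:infinite}
There is a non-empty open set $U\subset\cM$ such that
$$
\ex\sup_{t\le1}\bigl|\log\|\Delta_t\|\bigr|=\infty
$$
for every $x\in U$ and every non-zero tangent vector at $x$.
\end{proposition}

\begin{proof}
Number the eigenvalues of $S$ as $0=s_0<s_1<\dots<s_{p-1}$, with eigenvectors $v_i$, and write $r=s_1$. In this proof $j$ runs over $2,\dots,p-1$. Take $U=\{r<r_0,\ |s_j-j|<1/8\text{ for all }j\}$, with a small $r_0$ chosen in Step 2. All processes are stopped at the first time $\tau$ when $t=1$, or $r=1/2$, or $|s_j-j|=1/4$ for some $j$. Suppose that the expectation is finite.

\emph{Step 1. The linearized equation.}
By \eqref{eq:eigenvalues} and \eqref{eq:eigenvectors}, $ds_j=d\beta_{jj}+O(1)\,dt$ and
\begin{equation}\label{eq:logr}
d\log r=\frac{d\beta_{11}}r-a\,dt,\qquad dA_{01}=\frac{d\beta_{10}}r,\qquad a=\sum_j\frac1{s_j^2-r^2}\in(0,1).
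\end{equation}
Let $\Omega=H^T\dot H$, which is antisymmetric, and define
$$
y=\Omega_{01},\qquad \eta=\frac{\dot r}r+\mathrm{i}y,\qquad \Gamma_j=\Omega_{1j}+\mathrm{i}\Omega_{0j},\qquad \Pi=v_0v_0^T+v_1v_1^T.
$$
The matrix $H^T\Delta H$ has diagonal entries $2s_k\dot s_k$ and off-diagonal entries $(s_l^2-s_k^2)\Omega_{kl}$. For $H^TDH$ these entries are $\dot s_k$ and $(s_l-s_k)\Omega_{kl}$. Consequently
\begin{equation}\label{eq:sizes}
\|\Delta\Pi\|\asymp r^2|\eta|+|\Gamma|,\qquad \|D\Pi\|\le C(r|\eta|+|\Gamma|),\qquad \|D\|\le C(r|\eta|+\|\Delta\|).
\end{equation}
Choose a constant $K$ such that $\omega:=K\|\Delta\|\ge|\Gamma|$, and put $\cN=(|\eta|^2+\omega^2)^{1/2}$. All $\Omega_{kl}$, and all $\dot s_k/s_k$ with $k\ge1$, are $O(\cN)$.

We have $d\dot\beta=d\beta\,\Omega-\Omega\,d\beta$ and $d\Omega=d\dot A+\Omega\circ dA-dA\circ\Omega$. Differentiating \eqref{eq:logr} gives
\begin{align*}
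d(\dot r/r)&=r^{-1}\bigl(d\dot\beta_{11}-(\dot r/r)\,d\beta_{11}\bigr)+O(\cN)\,dt,\\
dy&=r^{-1}\bigl(d\dot\beta_{10}-(\dot r/r)\,d\beta_{10}\bigr)+\sum_j(\Omega_{0j}\circ dA_{j1}-\Omega_{j1}\circ dA_{0j}),
\end{align*}
where
\begin{align*}
d\dot\beta_{11}&=y(d\beta_{10}+d\beta_{01})-\sum_j\Omega_{1j}(d\beta_{1j}+d\beta_{j1}),\\
d\dot\beta_{10}&=y(d\beta_{00}-d\beta_{11})-\sum_j(\Omega_{0j}\,d\beta_{1j}+\Omega_{1j}\,d\beta_{j0}).
\end{align*}
The diffusion coefficients of $A_{j1}$ and $A_{0j}$ are bounded, and those of $\Omega$ are $O(\cN/r)$. So the Stratonovich sum is $O(\cN)\,d\beta+O(\cN/r)\,dt$.

We change time by $du=dt/r^2$, and still call the terminal time $\tau$. In the new time, $dW=d\beta/r$ defines a Brownian matrix. With the complex Brownian motions $Z_k=W_{k1}+\mathrm{i}W_{k0}$, the equations become
\begin{equation}\label{eq:eta}
\begin{aligned}
d\eta&=-\eta\,dZ_1+y\,dZ_0-\sum_j(\Omega_{1j}\,dZ_j+\Gamma_j\,dW_{1j})+O(r\cN)\,dW+O(r\cN)\,du,\\
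d\Delta&=O(r\cN)\,dW.
\end{aligned}
\end{equation}
The processes $Z_k$ and $W_{1j}$ are all independent.

\emph{Step 2. Conditioning on a loss of rank.}
Let $L=1-\log r-\int a\,dt$. Then $dL=-dW_{11}$ and $e^{-L}\le r\le e^{1-L}$. On the canonical space of the stopped, time-changed processes, let $\qr$ be the law with density $L_u/L_0$ with respect to $\pr$ on $\mathcal F_u$. Under $\qr$ and up to $\tau$, the entry $W_{11}$ has drift $-1/L$, the other entries have no drift, and $L$ is a three-dimensional Bessel process.

Such a process reaches $2$ with probability $2/L_0$, and $r=1/2$ requires $L<2$. Its Green function is $2z^2/\max(z,L_0)$, so the elapsed original time satisfies $\ex_\qr\int_0^\tau r^2du\le C/L_0$. In the original time, each $s_j$ is a Brownian motion with bounded drift. Hence $\qr(\tau=\infty)>0$ if $r_0$ is small enough. From now on, all assertions hold $\qr$-a.s. on $\{\tau=\infty\}$. Standard properties of the Bessel process give
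\begin{equation}\label{eq:bessel}
L\to\infty,\qquad\int_0^\infty\frac{du}{L^2}=\infty,\qquad\int_0^\infty\frac{du}{L^3}<\infty,\qquad\int_0^\infty\sqrt r\,du<\infty.
\end{equation}

Fix $\eps>0$. Let $\theta_n$ be the first time before $\tau$ when $2^n\le L\le2^{n+1}$ and $|\log\omega|\ge\eps2^n$. Then
$$
\qr(\theta_n<\infty)\le2^{n+1}L_0^{-1}\,\pr(\sup|\log\omega|\ge\eps2^n),
$$
which is summable by our assumption. By the Borel-Cantelli lemma,
\begin{equation}\label{eq:tempered}
\log\omega=o(L).
\end{equation}

We shall use the following consequence of the convergence of continuous local martingales that are bounded above.
\begin{itemize}
\item[$(*)$] Let $V$ be a continuous semimartingale with drift $f\,du$. On the event where $\sup V<\infty$ and $\int_0^\infty f^-du<\infty$, the process $V$ has a finite limit, and $\int_0^\infty|f|\,du$ and $\langle V\rangle_\infty$ are finite.
\end{itemize}

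\emph{Step 3. An integral bound.}
Put $q=(|\eta|^2+|\Gamma|^2)/\cN^2\le1$. We show that
\begin{equation}\label{eq:q}
\int_0^\infty q\,L^{-2}du<\infty.
\end{equation}
Let $f$ be the $\pr$-drift of $F=\log\cN^2$. In \eqref{eq:eta}, the terms in $dZ_k$ form an isotropic planar noise with variance at least $|\eta|^2$ per coordinate. It\^o's formula and $|\Gamma|\le\omega$ give
$$
f\ge\frac{2|\eta|^2\omega^2+|\Gamma|^2(\omega^2-|\eta|^2)}{\cN^4}-Cr\ge\frac{q\,\omega^2}{\cN^2}-Cr.
$$
The $\qr$-drift of $F/L$ is $f/L$. Moreover $F/L$ is bounded above, by \eqref{eq:tempered} and the bound $\cN\le C\omega/r^2$. The coefficient of $dZ_0$ in $dF$ has norm $2|y||\eta|/\cN^2+O(r)$. By $(*)$, the ratio $F/L$ converges, and
$$
\int_0^\infty\frac{q\,\omega^2}{\cN^2}\,\frac{du}L<\infty,\qquad\int_0^\infty\frac{y^2|\eta|^2}{\cN^4}\,\frac{du}{L^2}<\infty.
$$
Let $w=y/\cN$. Since $w^2\le y^2|\eta|^2/\cN^4+q\omega^2/\cN^2$, we get $\int_0^\infty w^2L^{-2}du<\infty$.

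By \eqref{eq:eta}, the diffusion vector of $y$ has norm at least $(\sqrt q-Cr)\cN$. So that of $w$ is bounded and has norm at least $\sqrt q-C|w|-Cr$. The $\pr$-drift of $w$ is $O(q+r)$. Hence the $\pr$-drift of $w^2$ is at least $q/4-C(w^2+r)$, and the $\qr$-drift of the bounded process $w^2/L^2$ is at least
$$
L^{-2}\bigl(q/4-C(w^2+r+L^{-1})\bigr).
$$
The negative terms are integrable, so $(*)$ gives \eqref{eq:q}.

\emph{Step 4. The limit of $\Delta$.}
By \eqref{eq:bessel} and \eqref{eq:q}, $\liminf q=0$. If $\lim F/L$ were positive, \eqref{eq:tempered} would give $\cN/\omega\to\infty$ and $q\to1$. So $\log(\cN/\omega)=o(L)$, and eventually $|\eta|\le r^{-1/2}\omega$. By \eqref{eq:sizes}, eventually $\|D\|\le C\|\Delta\|$.

The diffusion coefficients and $\qr$-drifts of $\log\|\Delta\|$ and of $\Pi$ are then $O(r)$, and those of $\Delta$ are $O(r\|\Delta\|)$. Thus $\Pi$ converges and $\Delta$ converges to a non-zero limit. Since $q\ge|\Gamma|^2/\omega^2$, we have $\liminf|\Gamma|=0$. By \eqref{eq:sizes}, the convergent process $\Xi=\Delta\Pi$ therefore tends to $0$, and so does
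$$
\Phi=r^2+\|\Xi\|^2.
$$

\emph{Step 5. The contradiction.}
We write differentials in the original time again. The estimates hold for large $u$, with constants that may depend on the path. Let $R=\sum_js_j^{-1}v_jv_j^T$, $\Theta=D-\Delta R$ and $\eps=\sqrt r+\|\Xi\|$, so that $\eps\to0$. By \eqref{eq:eigenvectors},
$$
d\Pi=-R\,dB\,\Pi-\Pi\,dB^TR+O(r)\,dB+O(1)\,dt.
$$
The drift is bounded because $\Pi$ is a smooth function of $X$ as long as $s_1$ is separated from $s_2$. By \eqref{eq:sizes}, $\Theta\Pi=D\Pi=O(\eps)$. Together with \eqref{eq:Delta}, this gives
$$
d\Xi=\Theta\,dB\,\Pi+O(\eps)\,dB+O(1)\,dt.
$$
In the eigenbasis, $\Theta_{jl}=\bigl((s_j+s_l)^{-1}-s_l^{-1}\bigr)\Delta_{jl}$ for $j,l\ge2$. By Step 4, $\|\Theta\|$ is therefore bounded above and away from $0$. Since $d(r^2)=2r\,d\beta_{11}+(2-2ar^2)\,dt$, we find
$$
d\Phi=\bigl\langle2r\,v_1v_1^T+2\Theta^T\Xi+O(\eps\|\Xi\|),\,dB\bigr\rangle+\bigl(2+2\|\Theta\|^2+o(1)\bigr)dt.
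$$
Here $v_1^T\Theta^T\Xi v_1=O(\eps\|\Xi\|)$. Hence $d\langle\Phi\rangle\le4\Phi\,(\max(1,\|\Theta\|^2)+o(1))\,dt$, and the $\pr$-drift of $\log\Phi$ is at least
$$
\Phi^{-1}\bigl(2\min(1,\|\Theta\|^2)-o(1)\bigr)\,dt.
$$
Under $\qr$, $d\beta_{11}$ has drift $-dt/(rL)$. This adds to the drift of $\log\Phi$ the term
$$
\Bigl(-\frac2{L\Phi}+O\Bigl(\frac{\eps\|\Xi\|}{r\Phi}\Bigr)\Bigr)dt=\bigl(o(\Phi^{-1})+O(r^{-3/2})\bigr)dt.
$$
So the negative part of the $\qr$-drift is eventually $O(r^{-3/2})\,dt=O(\sqrt r)\,du$, which is integrable. By $(*)$, $\log\Phi$ has a finite limit. This contradicts $\Phi\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nostrong}]
Take $x\ne\tilde x$ in $\cM$, and let $X,\tilde X$ be the corresponding solutions with the same $B$. Let $\Upsilon$ be the traceless part of $X-\tilde X$. A difference of two elements of $\cM$ is neither positive nor negative definite, so $\|\Upsilon\|\asymp\|X-\tilde X\|$. With $\bar D=X^{1/2}-\tilde X^{1/2}$,
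$$
d\|\Upsilon\|^2=4\tr(\Upsilon\bar D\,dB)+\frac{2(p-1)(p+2)}p\,\|\bar D\|^2dt.
$$
Since $\Upsilon$ is traceless, $\|\Upsilon\bar D\|^2\le\frac{p-1}p\|\Upsilon\|^2\|\bar D\|^2$. Thus $\ell=\log\|\Upsilon\|^2$ has a decomposition $\ell=\ell_0+M+V$, where $M$ is a local martingale and
$$
dV\ge\frac{p-2}8\,d\langle M\rangle\ge\frac18\,d\langle M\rangle.
$$
The variable $J=\sup_t(-M_t-\langle M\rangle_t/16)$ has an exponential tail, and $\ell_t\ge\ell_0+V_t/2-J$. So $\Upsilon$ never vanishes. As $\ex\|\Upsilon_t\|^2\le C(1+t)^2$, we also get $\ex V_t\le4\log(1+t)+C$. Consequently $\ex(V_{2T}-V_T)\le3$ for infinitely many $T=2^n$. For these $T$, Doob's inequality gives $\ex\sup_{T\le t\le2T}|\ell_t-\ell_T|\le C$.

Let $\Psi(x,\tilde x)=\ex\sup_{t\le1}|\ell_t-\ell_0|$. By the Markov property and Brownian scaling, the last bound reads
\begin{equation}\label{eq:Psi}
\ex\,\Psi(X_T/T,\tilde X_T/T)\le C.
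\end{equation}

Suppose that pathwise uniqueness holds for $x_0=0$. The laws of
$$
(X_{Tt}/T,\ \tilde X_{Tt}/T,\ B_{Tt}/\sqrt T)_{t\ge0}
$$
are tight as $T\to\infty$. The coefficients are continuous, so every limit consists of two solutions starting from $0$ and their common Brownian matrix. Hence $(X_T-\tilde X_T)/T\to0$ in probability.

Let $U'\subset\cM$ be a non-empty open set with compact closure in the set $U$ of Proposition \ref{prop:infinite}. The variable $X_T/T$ converges in law to $N_1^TN_1$ with $N_0=0$, so $\liminf\pr(X_T/T\in U')>0$. By \eqref{eq:Psi} and Markov's inequality, there are $x_n\in U'$ and $\tilde x_n\in\cM$ such that
$$
0<\|x_n-\tilde x_n\|\to0,\qquad\sup_n\Psi(x_n,\tilde x_n)<\infty.
$$
Along a subsequence, $x_n$ converges to a point of $U$ and $(x_n-\tilde x_n)/\|x_n-\tilde x_n\|$ converges to a unit tangent vector. Then $(X^{x_n}-X^{\tilde x_n})/\|x_n-\tilde x_n\|\to\Delta$ a.s., uniformly on $[0,1]$. By Fatou's lemma, $\ex\sup_{t\le1}|\log\|\Delta_t\||<\infty$, contrary to Proposition \ref{prop:infinite}. So pathwise uniqueness fails.

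For equations with measurable coefficients, uniqueness in law and strong existence together imply pathwise uniqueness \cite[Theorem 3.2]{Ch}. To apply this, set the coefficients equal to zero outside the positive semidefinite cone, so that no solution can leave it. Uniqueness in law holds, so there is no strong solution.
\end{proof}

In particular, the restriction to $\mathcal O$ cannot be removed from Theorem \ref{thm:matrix}.

\subsection{Matrix Jacobi processes}
The Jacobi equation on $\{0\le X\le I\}$ is
$$
dX=\sqrt X\,dB\,\sqrt{I-X}+\sqrt{I-X}\,dB^T\sqrt X+\bigl(qI-(q+r)X\bigr)dt.
$$
Doumerc \cite{Do} obtained strong solutions when $q\wedge r\ge p+1$ and $0<X_0<I$.

\begin{corollary}
If $q\wedge r\ge p-1$ and neither $0$ nor $1$ is a multiple eigenvalue of $X_0$, then pathwise uniqueness holds for the Jacobi equation, and every solution is strong.
\end{corollary}

\begin{proof}
In the notation of the proof of Theorem \ref{thm:wishart}(a), we have $d\langle\Sigma\rangle\le4\Sigma\,dt$, and the drift \eqref{eq:block} becomes $k(q-p+k)+O(\Sigma)$. So $0$ never becomes a multiple eigenvalue. The same argument applies to $I-X$, with $r$ in place of $q$. Now use Theorem \ref{thm:matrix} with $g(u)=\sqrt{|u|}$ and $h(u)=\sqrt{|1-u|}$, and then \cite{YW}.
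\end{proof}

\begin{remark}
Apart from the case covered by Theorem \ref{thm:nostrong}, our results do not decide pathwise uniqueness for \eqref{eq:wishart} when $p-1\le\alpha<p$ and $\rank x_0\le p-2$. It would be interesting to know whether, for $x_0=0$ and $p\ge3$, there is a threshold strictly between $p-1$ and $p$.
\end{remark}

\end{document}
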